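\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{cor}{Corollary}
\newcommand{\F}{\mathcal F}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Guts}{\operatorname{Guts}}
\newcommand{\Vol}{\operatorname{Vol}}

\begin{document}
\title{A short proof of the generalized Agol inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Results}

Agol \cite[Theorem 2.1]{ag} bounded the volume of a Haken manifold from below.

\medskip\noindent
{\bf Agol's inequality:} {\em An incompressible surface $F$ in a hyperbolic $3$-manifold $M$ satisfies $\Vol(M)\ge-2V_3\,\chi(\Guts(\overline{M-F}))$. Here $V_3=1.01\ldots$ is the volume of the regular ideal tetrahedron.}

\medskip
The constant was improved in \cite{ast} by means of the Ricci flow. Kuessner \cite[Theorem 1]{ku} extended the underlying topological inequality to laminations in all dimensions, using multicomplexes and an elaborate straightening of cycles. We prove his inequality by evaluating one explicit cocycle. We also show that his statement lacks a hypothesis.

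Let a manifold $N=Q\cup R$ be divided into two codimension zero submanifolds along a properly embedded hypersurface $\partial_0Q=Q\cap R$, with $Q$ compact. Put $\partial_1Q=Q\cap\partial N$ and $\partial_1R=R\cap\partial N$.

\medskip\noindent
{\bf Definition (Acylindricity):} A {\em cylinder} in a pair $(X,X')$ is a map $(S^1\times[0,1],S^1\times\{0,1\})\to(X,X')$ that is injective on $\pi_1$. The pair $(Q,\partial_1Q)$ is {\em pared acylindrical} if every cylinder in it can be deformed, through cylinders, into $\partial Q$. A manifold $S$ is {\em acylindrical} if every cylinder in $(S,\partial S)$ can be so deformed into $\partial S$.

\medskip\noindent
{\bf Definition (Essential decomposition):} The decomposition is {\em essential} if the inclusions $\partial_1Q\to Q\to N$, $\partial_1R\to R\to N$, $\partial N\to N$, $\partial_0Q\to Q$ and $\partial_0Q\to R$ are $\pi_1$-injective on all components.

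\medskip
In the universal covering of a component of $N$, the components of the preimages of $Q$, $\partial_0Q$, $\partial_1Q$ and $\partial N$ will be called {\em blocks}, {\em walls}, {\em floors} and {\em sheets}, respectively.

\begin{thm}\label{main}
Let $\F$ be a codimension one lamination of a compact, oriented, connected manifold $M$ of dimension $n\ge2$. Let $N=\overline{M-\F}$ be decomposed as above, and assume:
\begin{itemize}
\item[i)] the components of $\partial_0Q$ have amenable fundamental groups;
\item[ii)] $(Q,\partial_1Q)$ is pared acylindrical and $\partial_1Q$ is acylindrical;
\item[iii)] $Q$, $\partial N$, $\partial_1Q$, $\partial_1R$ and $\partial_0Q$ are aspherical;
\item[iv)] the decomposition is essential;
\item[v)] if $L\ne L'$ are floors of the same block, then {\rm(a)} they lie in different sheets, and {\rm(b)} at most one wall meets both.
\end{itemize}
Then
\[
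\|M,\partial M\|^{norm}_\F\ \ge\ \frac1{n+1}\,\|\partial Q\|.
\]
\end{thm}

The statement in \cite{ku} has only the hypotheses i)--iv). In that form it is false: Section \ref{example} gives a counterexample in the product of a surface and a circle. What fails there is v(a), which says that essential arcs of $(Q,\partial_1Q)$ remain essential in $(N,\partial N)$.

Condition v(b) follows from i)--iv) if $n=3$, and in higher dimensions under two mild assumptions (Proposition \ref{squares}). For $n\ge4$ we have not been able to remove it in general, so in this respect Theorem \ref{main} may fall short of the best possible correction. All of v) holds in the two situations to which the theorem is applied in \cite{ku}: for the guts of a $3$-manifold, and for $R=\emptyset$. Thus we recover the following results of that paper.

\begin{thm}\label{guts}
Let $\F$ be an essential lamination of a compact oriented $3$-manifold $M$ whose boundary is a possibly empty union of incompressible tori. Then $\|M,\partial M\|_\F^{norm}\ge-\chi(\Guts(\overline{M-\F}))$.
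\end{thm}

\begin{cor}\label{weeks}
There is no tight essential lamination in the Weeks manifold.
\end{cor}

\begin{cor}\label{geodesic}
A closed, embedded, two-sided, totally geodesic hypersurface $F$ in a closed, oriented, negatively curved $n$-manifold $M$ satisfies $\|F\|\le\frac{n+1}2\|M\|$.
\end{cor}

We do not treat the refinement of Theorem \ref{guts} to polyhedral norms.

The idea is easiest to see when $Q=N$. By acylindricity, the stabilizer of a sheet $\Lambda$ acts freely on the set of the other sheets. A bounded cocycle detecting $\|\partial N\|$ can therefore be written as an alternating function $u_\Lambda$ of $n$ other sheets, with $|u_\Lambda|\le1$. Then
\[
\omega(\Lambda_0,\dots,\Lambda_n)=\sum_{i=0}^n(-1)^i\,u_{\Lambda_i}(\Lambda_0,\dots,\widehat{\Lambda_i},\dots,\Lambda_n),
\]
extended by zero to tuples with a repeated entry, is a cocycle of norm at most $n+1$. Its value on the fundamental class of $N$ is $\pm\|\partial N\|$. If a normal simplex is cut along $\F$ and triangulated, at most one of the resulting simplices has no edge in $\partial N$, and $\omega$ vanishes on all the others. This gives the inequality.

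Acknowledgements: The inequality is Kuessner's, and the plan of cutting a normal cycle and counting what survives is Agol's. Alternating cochains on sets with amenable stabilizers, and their projection to the walls of a block, come from the proof of Gromov's additivity theorem by Bucher, Burger, Frigerio, Iozzi, Pagliantini and Pozzetti \cite{bb}. Step 7 in \cite[Section 6]{ag} is a three-dimensional forerunner of our use of this projection. Treating boundary components as vertices is the viewpoint of the ideal simplicial volume of Frigerio and Moraschini \cite{fm}. The proof of Theorem \ref{main} uses no result of \cite{ag} or \cite{ku}. Beyond basic topology it needs only the classical theorem stated in Section \ref{volume}.

\section{Preliminaries}

\subsection{Laminations}

As in \cite{ku}, manifolds are smooth and $\F$ is transverse or tangential to $\partial M$. In a lamination chart, the complement of $\F$ is a union of {\em gaps} $\mathbb R^{n-1}\times(s,t)$. The completion $N=\overline{M-\F}$ is obtained by closing up each gap separately, and the added points form the {\em boundary leaves}. The manifold $N$ is oriented and need not be compact.

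A singular simplex $\sigma:\Delta^n\to M$ is {\em normal} if the preimage of each leaf consists of normal disks. As in \cite[Section 6.2]{ku}, these are understood to be standard: after a face-preserving homeomorphism of $\Delta^n$, the components of the preimages of the boundary leaves are pairwise disjoint sections of $\Delta^n$ by affine hyperplanes. We call them the {\em disks} of $\sigma$. They may be infinite in number, pass through vertices, or be faces.

\subsection{Simplicial volume and bounded cocycles}\label{volume}

The simplicial volume of a compact oriented manifold is the infimum of $\sum|a_i|$ over its real relative fundamental cycles $\sum a_i\sigma_i$. Allowing only normal $\sigma_i$ defines $\|M,\partial M\|^{norm}_\F$.

A {\em $k$-cochain on a set} $Z$ will mean a bounded alternating function $f:Z^{k+1}\to\mathbb R$. In particular, $f$ vanishes on tuples with a repeated entry. We use the supremum norm and the coboundary $\delta f(z_0,\dots,z_{k+1})=\sum(-1)^if(z_0,\dots,\widehat{z_i},\dots,z_{k+1})$. A $\pi_1X$-invariant cochain on the universal covering $\widetilde X$, regarded as a set, gives a singular cochain on $X$: lift a simplex and evaluate on its vertices.

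\medskip\noindent
{\bf Theorem (Gromov \cite{gro}, Ivanov \cite{iva}):} {\em For a closed, connected, oriented $k$-manifold $X$, there is a $\pi_1X$-invariant $k$-cocycle $b$ on the set $\widetilde X$ with $\|b\|\le1$ and $b[X]=\|X\|$.}

\medskip
This is the duality between simplicial volume and bounded cohomology, combined with the isometric isomorphism $H_b^*(\pi_1X)\cong H_b^*(X)$; see also \cite{fri}. The supremum in the duality is attained because the invariant cocycles of norm at most $1$ form a compact set for pointwise convergence.

\section{Codimension zero submanifolds}\label{sub}

In this section and in Section \ref{cocycle} we assume $n\ge3$ and i)--iv).

\subsection{Blocks and walls}

Let $\widetilde N$ be the universal covering of a component of $N$, with deck group $\Gamma$. By iv), blocks and floors are universal coverings of components of $Q$ and $\partial_1Q$. Stabilizers of blocks are torsion-free because $Q$ is aspherical. Stabilizers of walls are amenable by i).

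A wall $A$ belongs to exactly one block, and it separates the simply connected manifold $\widetilde N$. Let $A^+$ be the closed side of $A$ facing away from that block. Thus $\widetilde N$ is the union of any block and the pairwise disjoint sets $A^+$ attached along its walls. Two different blocks $B_1,B_2$ have walls $A_1,A_2$ with
\begin{equation}\label{cover}
B_2\subset A_1^+,\qquad B_1\subset A_2^+,\qquad A_1^+\cup A_2^+=\widetilde N .
\end{equation}
The last equality holds because $\widetilde N-A_1^+$ is connected, misses $A_2$ and meets $A_2^+$.

\begin{lem}\label{cyl}
Let $1\neq\gamma\in\Gamma$, and let $L\ne L'$ be floors of one block.

a) $\gamma$ preserves at most one component of $\partial L$.

b) If $\gamma$ preserves $L$ and $L'$, then it preserves a component of $A\cap L$ for some wall $A$ that meets both floors.

c) If {\rm v(b)} holds, then $\Stab(L)\cap\Stab(L')$ is amenable.
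\end{lem}

\begin{proof}
Suppose $\gamma$ preserves two path-connected subsets of a floor or a block. By simple connectivity they are joined there by a singular strip $\mathbb R\times[0,1]$, equivariant for the unit translation and $\gamma$. Since $\gamma$ has infinite order, the strip covers a cylinder. Deformations of this cylinder lift to the strip.

a) A strip joining two components of $\partial L$ cannot be deformed into $\partial L$, which contradicts the acylindricity of $\partial_1Q$.

b) Join $L$ to $L'$ by a strip. Deform the cylinder into $\partial Q$, with its ends in the interior of $\partial_1Q$, and make it transverse to $\partial\partial_1Q$. The preimage of $\partial\partial_1Q$ consists of circles. Remove the disks bounded by the inessential ones and cut along the essential ones. Each remaining region lifts to a connected, translation-invariant part of the strip. We obtain a sequence $L=L_0,A_1,L_1,\dots,A_r,L_r=L'$ of floors and walls in which neighbours share a $\gamma$-invariant boundary component. By a), applied to $L_1,\dots,L_{r-1}$, all the $A_j$ coincide.

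c) If the group is nontrivial, some wall meets both floors by b). This wall is unique, so the group preserves it.
\end{proof}

\subsection{Averaging over amenable stabilizers}

The next lemma is standard, compare \cite[Section 2]{bb}.

\begin{lem}\label{average}
Let a group act on nonempty sets $X$ and $Z$, with amenable stabilizers on $Z$, and let $\varphi:X\to Z$ be equivariant. For every invariant $k$-cocycle $b$ on $X$, $k\ge1$, there are an invariant $k$-cocycle $f$ on $Z$ and an invariant $(k-1)$-cochain $h$ on $X$ with $\|f\|\le\|b\|$ and $\varphi^*f-b=\delta h$.
\end{lem}

\begin{proof}
The stabilizer of $z\in Z$ fixes a mean $\mu_z$ on $X$. Choosing these means orbit by orbit, we make $z\mapsto\mu_z$ equivariant. For $x\in X$ let $\mu_x$ be the Dirac mean. On $X\sqcup Z$, let $\bar b$ be the alternation of
\[
(w_0,\dots,w_k)\longmapsto\int\!\cdots\!\int b(x_0,\dots,x_k)\,d\mu_{w_k}(x_k)\cdots d\mu_{w_0}(x_0).
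\]
Iterated integration and alternation commute with $\delta$ and do not increase norms. Hence $\bar b$ is an invariant cocycle extending $b$, of the same norm. Let $f$ be its restriction to $Z$. By the prism formula, we can take for $h$ the alternation of $\sum_j(-1)^j\,\bar b(x_0,\dots,x_j,\varphi x_j,\dots,\varphi x_{k-1})$.
\end{proof}

\begin{lem}\label{floors}
For each component $S$ of $\partial_1Q$, let $Z_S$ be a $\pi_1S$-set with amenable stabilizers. Let $\varphi_S:\widetilde S\to Z_S$ be equivariant and constant on each component of $\partial\widetilde S$. Then there are invariant $(n-1)$-cocycles $f_S$ on $Z_S$ with $\|f_S\|\le1$ and
\[
\sum_S(\varphi_S^*f_S)[S,\partial S]=\|\partial Q\|.
\]
\end{lem}

\begin{proof}
Let $X$ be a component of $\partial Q$. Form a set $\widehat X$ from $\widetilde X$ by collapsing each component of the preimage of $\partial_0Q$ to a point. By i), its stabilizers are amenable. The theorem of Gromov and Ivanov and Lemma \ref{average} give an invariant cocycle $b$ on $\widehat X$, with $\|b\|\le1$, whose pull-back takes the value $\|X\|$ on $[X]$. This pull-back vanishes on simplices in $\partial_0Q$. Thus $\|X\|$ is the sum of its values on the classes $[S,\partial S]$ with $S\subset X$.

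Form $\widehat S$ from $\widetilde S$ by collapsing each boundary component. A lift $\widetilde S\to\widetilde X$ induces a map $\widehat S\to\widehat X$. Pull $b$ back to $\widehat S$ and apply Lemma \ref{average} to $\widehat S\to Z_S$ to obtain $f_S$. The cochain $h$ of that lemma has degree $n-2\ge1$, so it vanishes on simplices in $\partial S$. Hence $\delta h$ vanishes on $[S,\partial S]$.
\end{proof}

\section{Disjoint disks in a simplex}\label{disks}

Let $\sigma$ be a normal simplex, in coordinates in which its disks are affine. A {\em piece} is the closure $W$ of a component $W^\circ$ of $\sigma^{-1}(M-\F)$. Each disk that meets $W$ cuts off a {\em cap}: the closed part of $\Delta^n$ on the side away from $W^\circ$. These caps are disjoint because the disks are, and each contains a vertex of $\Delta^n$. A segment starting in $W^\circ$ can leave it only at a disk. Therefore $W^\circ$ is the complement of at most $n+1$ disjoint caps, and $W$ is a convex polytope.

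Fix a linear order on the points of $\Delta^n$. Triangulate each piece and each of its faces, by induction on dimension, as the cone from its first vertex over the facets not containing that vertex.

\begin{lem}\label{one}
Let $n\ge2$. Of all the $n$-simplices in all the pieces of $\sigma$, at most one has no edge in a disk.
\end{lem}

\begin{proof}
Suppose $W$ contains such a simplex. Its $n+1$ vertices lie in different caps or are vertices of $\Delta^n$ outside the caps. Hence each cap of $W$ contains exactly one vertex of $\Delta^n$.

Only one piece can have this property. Indeed, if $W\ne W'$, then $W'$ lies in a cap $C$ of $W$, and $W$ lies in a cap $C'$ of $W'$. As in (\ref{cover}), $C\cup C'=\Delta^n$. So one of the two caps contains at least two of the $n+1\ge3$ vertices.

Thus $W$ is $\Delta^n$ with some corners cut off. Give a vertex of $W$ the colour $i$ if it is the $i$-th vertex of $\Delta^n$ or lies in the cap at that vertex. We must show that at most one simplex carries all colours. Let the first vertex of $W$ have colour $i$. Such a simplex is the cone over a simplex which lies in a facet and carries all colours except $i$. A disk has only one colour, and the facet $W\cap\partial_j\Delta^n$ lacks the colour $j$. So the facet is $W\cap\partial_i\Delta^n$, which is again a simplex with some corners cut off. Induction leads down to a segment, for which the claim is clear.
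\end{proof}

\section{A bounded cocycle}\label{cocycle}

Choose a closed collar $\partial N\times[0,1]$ of $\partial N=\partial N\times\{0\}$ which meets $Q$ in $\partial_1Q\times[0,1]$ and $R$ in $\partial_1R\times[0,1]$. Put $U=\partial N\times[0,\frac12]$, and write $v'=(v,1)$ for $v\in\partial N$. We use the same notation in $\widetilde N$.

A singular simplex in $N$ is {\em negligible} if it lies in $U$ or lies in $R$. A finite $n$-chain is a {\em $Q$-cycle} if its boundary consists of negligible simplices and it has local degree one at all points outside $U\cup R$. Since $U$ and $R$ are subcomplexes of a triangulation, chains modulo negligible simplices compute $H_*(N,U\cup R)\cong H_*(Q',\partial Q')$, where $Q'$ is the compact manifold $\overline{Q-U}$. Hence any two $Q$-cycles are homologous modulo negligible simplices.

\begin{pro}\label{omega}
Assume i)--v). There is a singular $n$-cocycle $\omega$ on $N$ such that

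a) $|\omega(\tau)|\le n+1$ for every simplex $\tau$;

b) $\omega(\tau)=0$ if $\tau$ has an edge in $\partial N$ or is negligible;

c) $|\omega(c)|=\|\partial Q\|$ for every $Q$-cycle $c$.
\end{pro}

\begin{proof}
We define $\omega$ on each component of $N$ separately. Let $Y$ be the set whose elements are the sheets of $\widetilde N$ and the points of $\widetilde N$ not lying over $U$. We regard these elements as connected subsets of $\widetilde N$. Each point of $\widetilde N$ gets a {\em label} in $Y$: the points of $\Lambda\times[0,\frac12]$ are labelled by the sheet $\Lambda$, and the other points by themselves.

\medskip\noindent{\em Projection to a floor.}
Let $L$ be a floor, in the block $B$ and the sheet $\Lambda$. By v(a), a sheet that meets $B$ does so in a single floor. In particular $\Lambda\cap B=L$. Put
\[
Z_L=(Y-\{\Lambda\})\sqcup\{\text{walls meeting }L\}.
\]
The group $\Stab(L)$ acts on $Z_L$ with amenable stabilizers. This is clear for points and walls. For a sheet that meets $B$ it is Lemma \ref{cyl}c). A sheet that misses $B$ lies in $A^+$ for a unique wall $A$ of $B$, and its stabilizer in $\Stab(L)$ preserves $A$.

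Define $p_L:Y-\{\Lambda\}\to Z_L$ by
\[
p_L(y)=\begin{cases}A&\text{if $y$ meets $A^+$ for a wall $A$ meeting $L$,}\\ y&\text{if there is no such wall.}\end{cases}
\]
This is unambiguous. If there were two such walls, then $y$ would be a sheet meeting both of them, and the floors $L$ and $y\cap B$ would violate v(b).

The map $\varphi_L:L\to Z_L$, $\varphi_L(v)=p_L(v')$, is equivariant and sends each component of $\partial L$ to the wall containing it. Apply Lemma \ref{floors} to these maps, using one floor over each component of $\partial_1Q$, and translate by the deck transformations. We obtain a $\Gamma$-invariant family of cocycles $f_L$ on the sets $Z_L$. Put $u_L=p_L^*f_L$. This is an $(n-1)$-cocycle on $Y-\{\Lambda\}$ of norm at most $1$.

\medskip\noindent{\bf Claim:} {\em Given a sheet $\Lambda$ and $y_1,\dots,y_n\in Y-\{\Lambda\}$, at most one floor $L\subset\Lambda$ has $u_L(y_1,\dots,y_n)\ne0$.}

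\medskip
Two floors $L_1\ne L_2$ in $\Lambda$ belong to different blocks $B_1,B_2$. Take the walls $A_1,A_2$ of (\ref{cover}). The connected set $\Lambda$ meets $A_k$, so $A_k$ meets $\Lambda\cap B_k=L_k$. Every $y_j$ meets $A_1^+$ or $A_2^+$. As $n\ge3$, two of them meet the same $A_k^+$. They have the same image under $p_{L_k}$, so $u_{L_k}(y_1,\dots,y_n)=0$. This proves the claim.

\medskip\noindent{\em Definition of $\omega$ and proof of a).}
Extend $u_L$ by zero to the tuples containing $\Lambda$, and let $\omega_L$ be the coboundary of this extension. Since $u_L$ is a cocycle on $Y-\{\Lambda\}$,
\[
\omega_L(y_0,\dots,y_n)=\begin{cases}(-1)^iu_L(y_0,\dots,\widehat{y_i},\dots,y_n)&\text{if $y_i=\Lambda$ for exactly one $i$,}\\0&\text{otherwise.}\end{cases}
\]
A tuple contains at most $n+1$ sheets. By the claim, the sum over all floors
\[
\omega=\sum_L\omega_L
\]
has at most $n+1$ nonzero terms on each tuple. It is therefore a $\Gamma$-invariant cocycle on $Y$ of norm at most $n+1$. Evaluating it on the labels of the vertices of a lifted simplex defines the singular cocycle $\omega$.

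\medskip\noindent{\em Proof of b).}
A simplex with an edge in $U$ has a repeated label, so $\omega$ vanishes on it. Next we observe:
\begin{equation}\label{support}
\text{$\omega_L$ vanishes on simplices in $A^+$, for each wall $A$ of the block of $L$.}
\end{equation}
Indeed, we may assume that exactly one vertex is labelled by the sheet $\Lambda\supset L$. By the choice of the collar, the labels of all vertices meet $A^+$. In particular $\Lambda$ meets $A^+$, and hence $A$ meets $L$. So $p_L$ sends all the other labels to $A$, which proves (\ref{support}).

For every block, a lifted simplex of $R$ lies in one of the sets $A^+$ attached to that block. Hence $\omega$ vanishes on simplices in $R$.

\medskip\noindent{\em Proof of c).}
By b), it suffices to consider one $Q$-cycle. Triangulate the closure of $Q-(\partial_1Q\times[0,1])$ with $\partial_1Q\times\{1\}$ as a subcomplex, and extend over the collar by the usual prisms. The fundamental chain $c$ of this triangulation of $Q$ is a $Q$-cycle.

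Simplices outside the collar have no sheet among their labels and contribute nothing. The prism over a simplex $[v_1,\dots,v_n]$ in a floor $L\subset\Lambda$ consists of the simplices $[v_1,\dots,v_j,v_j',\dots,v_n']$. Those with $j\ge2$ have an edge in the boundary. The one with $j=1$ has labels $(\Lambda,v_1',\dots,v_n')$. By (\ref{support}), only $\omega_L$ can be nonzero on it, and the value is
\[
u_L(v_1',\dots,v_n')=(\varphi_L^*f_L)(v_1,\dots,v_n).
\]
Its coefficient in $c$ is minus the coefficient of $[v_1,\dots,v_n]$ in $\partial c$. So Lemma \ref{floors} gives $\omega(c)=-\|\partial Q\|$.
\end{proof}

\section{Proof of the main theorem}

\subsection{An example motivating condition v)}\label{example}

Let $\Sigma$ be a closed oriented surface of genus $g\ge2$. Put $M=\Sigma\times\mathbb R/\mathbb Z$, and let $\F$ be the product lamination $\Sigma\times[\frac13,\frac23]$. Then $\|M\|_\F^{norm}=0$. To see this, triangulate $\Sigma\times[0,1]$ by prisms, map it to $M$ by $(x,t)\mapsto(x,kt)$ and divide by $k$. This gives normal fundamental cycles whose norms tend to zero.

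Identify $N$ with $\Sigma\times[0,1]$. Choose essential simple closed curves $c_0,c_1$ which together fill $\Sigma$. Let $R$ consist of two solid tori, regular neighbourhoods of $c_0\times\{0\}$ and $c_1\times\{1\}$, and let $Q=\overline{N-R}\cong\Sigma\times[0,1]$. Then $\partial_0Q$ and $\partial_1R$ consist of $\pi_1$-injective annuli. The components of $\partial_1Q$ are $\pi_1$-injective hyperbolic surfaces, and so are acylindrical.

The pair $(Q,\partial_1Q)$ is pared acylindrical. A cylinder with both ends on one component of $\partial Q$ deforms into that component, which is a deformation retract of $Q$. A cylinder joining the two components would give a nontrivial loop in $\Sigma$ having geometric intersection number zero with both $c_0$ and $c_1$, and there is no such loop.

Thus i)--iv) hold, but $\frac14\|\partial Q\|=2g-2>0$. So the theorem is false without v). In \cite{ku}, condition v(a) is used tacitly in Lemma 5, where the retraction to $Q$ is asserted to take simplices of $\partial N$ to translates of simplices of $\partial_1Q$.

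\subsection{Proof}\label{proof}

If $n=2$, then $\partial Q$ consists of circles and $\|\partial Q\|=0$. Let $n\ge3$, and let $z=\sum a_i\sigma_i$ be a relative fundamental cycle of $M$ with all $\sigma_i$ normal.

\medskip\noindent{\em Cutting the cycle.}
On each piece $W$ of $\sigma_i$, the map $W^\circ\to M-\F$ extends to a map $W\to N$ sending the disks to $\partial N$. Triangulate the pieces as in Section \ref{disks}, using the lexicographic order of the original barycentric coordinates. This order is respected by face maps. Hence the combinatorial triangulation induced on a piece of a face depends only on the restriction of $\sigma_i$ to that face. Realize these triangulations by induction on dimension, making the same choices for equal singular faces. This is possible because a homeomorphism between the boundaries of two cells extends over the cells.

Let $c$ be the sum of all the resulting $n$-simplices that are not negligible. Those coming from $\sigma_i$ get the coefficient $\pm a_i$, according to their orientation.

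\medskip\noindent{\em The chain $c$ is finite.}
Cover $M$ by the interiors of finitely many compact lamination boxes. Their closed gaps form a locally finite family of compact subsets of $N$. For fixed $i$, cover $\Delta^n$ by finitely many convex open sets, say $m$, each mapped into a box. Since $W^\circ$ is convex, the image of any piece $W$ lies in a connected union of at most $m$ closed gaps. So the pieces whose images meet $Q$ are all mapped into one compact set $K\subset N$.

The set $K-\operatorname{int}U$ is a compact subset of $M-\F$. Its preimage under $\sigma_i$ is compact, and therefore meets only finitely many of the disjoint open sets $W^\circ$. Every other piece is mapped into $R$ or into $U$.

\medskip\noindent{\em The chain $c$ is a $Q$-cycle.}
Consider an $(n-1)$-simplex of the triangulations that is not negligible. All $n$-simplices containing it occur in $c$. It does not lie in a disk, nor in a face mapped to $\partial M$, since these go to $\partial N$. If it is interior to a piece, it cancels there. Otherwise it lies in a face of some $\sigma_i$, and it cancels because that face cancels in $\partial z$. Hence $\partial c$ consists of negligible simplices.

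A point $x\in N-(U\cup R)$ is an interior point of $M-\F$. The chain $c$ arises from $z$ by subdividing and by discarding parts that miss $x$. So $c$, like $z$, has local degree one at $x$.

\medskip\noindent{\em The estimate.}
By Lemma \ref{one}, at most one of the simplices coming from $\sigma_i$ has no edge in $\partial N$. Proposition \ref{omega} now gives
\[
\|\partial Q\|=|\omega(c)|\le(n+1)\sum_i|a_i| .
\]
Taking the infimum over $z$ proves Theorem \ref{main}.\qed

\medskip
Of iii) and iv), we have used only that $Q$ is aspherical and that $\partial_1Q\to Q\to N$ are $\pi_1$-injective.

The steps compare with those of \cite{ku} as follows. The cutting of the cycle is the same. The multicomplexes and the retraction of Section 3 there are replaced by the maps $p_L$ between sets. The analysis of parallel arcs in Section 4 is replaced by Lemma \ref{one}. The straightening of Section 5, with its distinguished edges and its removal of degenerate simplices, is not needed, because the unwanted simplices have a repeated label and $\omega$ is alternating.

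\subsection{When v(b) is automatic}

Let $S$ be a component of $\partial_1Q$. An element or subgroup of $\pi_1S$ is {\em peripheral} if it preserves a component of $\partial\widetilde S$.

\begin{pro}\label{squares}
Assume $n\ge3$ and i)--iv). Suppose that each wall has finitely many boundary components. Suppose also that, for each $S$, every nontrivial subgroup of $\pi_1S$ consisting of peripheral elements is peripheral. Then {\rm v(b)} holds. In particular, {\rm v(b)} holds if $n=3$.
\end{pro}

\begin{proof}
Let a wall $A$ meet floors $L\ne L'$, and put $H=\Stab(L)\cap\Stab(L')$. The wall is contractible, has dimension at least two and has disconnected boundary. So it is noncompact and its stabilizer is infinite. Hence some $\gamma\ne1$ preserves every component of $\partial A$, and $\gamma\in H$.

By Lemma \ref{cyl}b), all elements of $H$ are peripheral. Thus $H$ preserves a component $E$ of $\partial L$, which we choose independently of $A$. Lemma \ref{cyl}a), applied to $\gamma$, gives $A\cap L=E$. This determines $A$.

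If $n=3$, the walls cover disks, annuli or tori, and so have at most two boundary components. An acylindrical oriented surface with nonempty boundary is a disk, or its interior is hyperbolic with cusps. A Fuchsian group whose nontrivial elements are all parabolic fixes a point at infinity. So both assumptions hold.
\end{proof}

The obstacle to removing v(b) altogether appears in the following case. Let $S$ be compact, aspherical and acylindrical, with aspherical, $\pi_1$-injective boundary components having amenable fundamental groups. Let $DS$ be its double, and take $M=DS\times S^1$, $N=DS\times[0,1]$ and $Q=S\times[0,1]$. If every element of $\pi_1S$ is peripheral, then i)--iv) and v(a) hold, and the inequality would force $\|DS\|=0$. We do not know whether this is true of all such $S$.

\section{Application to 3-manifolds}

\begin{proof}[Proof of Theorem \ref{guts}]
Let $\partial_1N\subset\partial N$ be the union of the boundary leaves. Let $R$ be the characteristic submanifold of $(N,\partial_1N)$, taken to include the ends of $N$ and a collar of $\overline{\partial N-\partial_1N}$. Then $Q=\overline{N-R}=\Guts(N)$ is compact. We use the standard properties of this decomposition (\cite{js}, \cite{joh}; see also \cite[Section 7]{ku}). The manifolds $N$ and $Q$ are aspherical, and $\partial_1N$ is incompressible. The pair $(Q,\partial_1Q)$ is pared acylindrical, and $\partial_1Q$ consists of hyperbolic surfaces. The frontier $\partial_0Q$ consists of tori and of annuli that are essential in $(N,\partial_1N)$. The inclusions of $\partial_0Q$ and $\partial_1Q$ in $Q$, and of $Q$ in $N$, are $\pi_1$-injective.

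We run the proof of Theorem \ref{main} with $\partial_1N$ in place of $\partial N$ in the definitions of sheets and of the collar. The only change is that simplices in the rest of $\partial N$ are now negligible because they lie in $R$. Condition v(b) holds by Proposition \ref{squares}, whose proof uses only the properties just listed.

It remains to check v(a). A wall with nonempty boundary is a strip. Its two boundary lines lie in different sheets, since otherwise the annulus it covers could be deformed into $\partial_1N$. Consider a path in a sheet joining two floors of a block. Each excursion from the block begins and ends on the same wall, hence on the same boundary line, and can be replaced by a path in that line. So the two floors are equal.

Finally, $\partial Q$ contains no spheres, and therefore $\frac14\|\partial Q\|=-\frac12\chi(\partial Q)=-\chi(Q)$.
\end{proof}

The two corollaries also use the normalization of cycles, which is independent of Theorem \ref{main} (\cite[Section 5]{ag}, \cite[Lemma 1]{ku}). It says that $\|M\|_\F^{norm}=\|M\|$ if $M$ and the leaves are aspherical, the leaves are $\pi_1$-injective, and the leaf space of the lifted lamination is a Hausdorff tree. This includes tight essential laminations.

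\begin{proof}[Proof of Corollary \ref{weeks}]
Calegari and Dunfield \cite[Section 9]{cd} exclude tight essential laminations with empty guts (solid torus guts, in their terminology). Nonempty guts have $\chi\le-1$, so Theorem \ref{guts} would give $\Vol(M)=V_3\|M\|\ge V_3$. But the Weeks manifold has volume $0.94\ldots<V_3$.
\end{proof}

\section{Higher dimensions}

\begin{proof}[Proof of Corollary \ref{geodesic}]
Take $Q=N=\overline{M-F}$ and $R=\emptyset$. Conditions i) and v) are trivial. Conditions iii) and iv) hold because $N$ is negatively curved with geodesic boundary. A nontrivial deck transformation preserves at most one sheet, since such a sheet contains its axis. By asphericity, every cylinder therefore deforms into $\partial N$, which gives ii). Now $\|\partial Q\|=2\|F\|$ and $\|M\|_F^{norm}=\|M\|$, and Theorem \ref{main} applies.
\end{proof}

\end{document}
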